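# Detecting and finding even holes in $\tilde O(n^6)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An even hole is an induced cycle of even length. We give a deterministic algorithm that decides whether an $n$-vertex graph has an even hole in $O(n^6\log^2 n)$ time, and one that finds an even hole in $O(n^6\log^3 n)$ time. The best previous bounds known to us are $O(n^9)$ and $O(n^{10})$.

## 1. Introduction

The following bounds are known for deciding whether a graph with $n$ vertices and $m$ edges has an even hole.

| Authors | Time |
|---|---|
| Conforti, Cornuéjols, Kapoor, Vušković [5] | about $O(n^{40})$ |
| Chudnovsky, Kawarabayashi, Seymour [4] | $O(n^{31})$ |
| da Silva, Vušković [8] | $O(n^{19})$ |
| Chang, Lu [1] | $O(m^3n^5)=O(n^{11})$ |
| Lai, Lu, Thorup [12] | $O(m^2n^5)=O(n^9)$ |

The last algorithm also finds an even hole in $O(n^{10})$ time by repeated vertex deletion (see [2]). We improve both bounds.

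**Theorem 1.** *One can decide deterministically whether an $n$-vertex graph of maximum degree $\Delta\ge 2$ has an even hole in time*
$$O(\Delta n^5+\Delta^3n^3\log^2 n).$$
*In particular, $O(n^6\log^2 n)$ time suffices for every graph.*

**Theorem 2.** *One can find an even hole in an $n$-vertex graph, or determine that there is none, deterministically in $O(n^6\log^3 n)$ time.*

For comparison, the algorithm of Chiu, Lai and Lu [3] for odd holes takes $O(n^7)$ time.

**Approach.** We follow the framework of cleaning and decomposition used in [5, 8, 1]. One guesses and deletes the vertices that attach badly to a shortest even hole $C$, and then decomposes along star cutsets. After preprocessing, the bad vertices are of two kinds: *major* vertices, and *line* vertices, whose neighbours on $C$ form two separate edges. Chang and Lu use $O(n^5)$ guesses to delete both kinds. Our improvement has three sources.

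1. A new structure theorem (Theorem 10) shows that either one of $O(n^3)$ guesses deletes both kinds, or one of only $O(n^2)$ guesses deletes all major vertices.
2. A new decomposition procedure tolerates line vertices and takes $O(n^4)$ time (Proposition 15). When both kinds have been deleted, $O(n^3\log^2 n)$ time suffices (Proposition 13).
3. Graphs with no star cutset are handled in quadratic time, by combining Le's rank-width bound [13] with the algorithm of Fomin and Korhonen [10]. This step makes the hidden constant large.

Beetles, the tracking of a three-vertex path, and the vertex replacement in Lemma 12 come from [1]. The reductions to three-in-a-tree in Lemma 4 follow [12].

## 2. Tools and preprocessing

Graphs are finite and simple, and we store both adjacency lists and the adjacency matrix. We write $N(x)$ for the set of neighbours of $x$, and $N[x]=N(x)\cup\{x\}$. A *non-edge* is a pair of distinct nonadjacent vertices. For a path or cycle $P$, $|P|$ is its number of edges. The interior of a path $P$ is $P^*$. We often identify an induced subgraph with its vertex set.

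A *hole* is an induced cycle of length at least four. Suppose that $x$ lies outside a hole $D$ and has at least two neighbours on it. These neighbours cut $D$ into paths, called the *$x$-sectors* of $D$. The vertex $x$ is *major* for $D$ if it has three pairwise nonadjacent neighbours on $D$.

A *star cutset* of a connected graph is a set $S$ whose deletion disconnects the graph and which satisfies $x\in S\subseteq N[x]$ for some $x$.

We use the following known results.

* **(T1)** [12, Theorem 1.1] One can decide in $O((n+m)\log^2 n)$ time whether some induced tree contains three given vertices.
* **(T2)** [13, Theorem 1.2], building on [8]. A connected even-hole-free graph with no star cutset has rank-width at most 3.
* **(T3)** [10], combined with [14, 6, 7]. Fix $k$ and a sentence of monadic second-order logic with quantification over vertex sets and a predicate for even cardinality. In $O(n^2)$ time one can either decide the sentence on a given graph or conclude that its rank-width exceeds $k$.
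* **(T4)** [11] The connected components of a graph can be maintained deterministically under edge insertions and deletions in $O(\log^2 n)$ amortized time per operation.
* **(T5)** [9, 15] A graph with no 4-hole has $O(n^2)$ maximal cliques, and they can be listed in $O(n^3)$ time each.
* **(T6)** Let $C$ be a shortest even hole of a graph with no 4-hole.
  * (a) [1, Lemma 3.5] Either the major vertices for $C$ form a clique, or some vertex of $C$ is adjacent to all of them.
  * (b) [4, 2.3], as stated in [1, Lemma 3.6(1)]. Let $x,y$ be nonadjacent major vertices. Then $C$ has an edge $u_1u_2$ and a third vertex $u_0$ with the following properties. The pairs $xu_2$ and $yu_1$ are edges, and so is at least one of $xu_1,yu_2$. All neighbours of $x$ on $C$ lie on the subpath $u_0\cdots u_1u_2$, and all neighbours of $y$ on $C$ lie on the subpath $u_1u_2\cdots u_0$.

**Lemma 3.** *One can decide in $O(h^2)$ time whether a connected $h$-vertex graph with no star cutset has an even hole.*

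*Proof.* Apply (T3) with $k=3$ to the sentence "some nonempty vertex set of even size induces a connected 2-regular graph". If the rank-width exceeds 3, there is an even hole by (T2). ∎

A *theta* consists of two nonadjacent vertices joined by three induced paths whose interiors are disjoint and have no edges between them. A *short beetle* is a hole together with a vertex that has exactly four neighbours on it, three of which are consecutive. Call a graph **reduced** if it has no induced 4-hole, 6-hole, theta or short beetle.

**Lemma 4.** *In $O(\Delta^5n+\Delta^4n^2\log^2 n)$ time one can conclude either that $G$ has an even hole or that $G$ is reduced.*

*Proof.* Test for 4-holes and 6-holes by enumerating walks.

Next, consider every vertex $a$ with three neighbours $t_1,t_2,t_3$ that either are pairwise nonadjacent or induce the path $t_1t_3t_2$. Put $W=V(G)\setminus N[a]$. We test whether $G[W]$ has an induced tree in which each $t_i$ has exactly one neighbour.

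To do so, take $G[W\cup\{t_1,t_2,t_3\}]$, delete the edges among the $t_i$, make each $N(t_i)\cap W$ a clique, and apply (T1) to $t_1,t_2,t_3$. An induced tree through the three terminals contains exactly one vertex of each of these cliques, so it uses no added edge. The two questions are therefore equivalent. There are $O(\Delta^3n)$ tests, each taking $O(\Delta n\log^2 n)$ time.

A theta makes a test succeed, with $a$ one of its vertices of degree three. A short beetle does too, with $t_3$ the vertex outside the hole and $t_1,a,t_2$ three consecutive neighbours of $t_3$.

Conversely, a successful test gives paths of lengths $\ell_1,\ell_2,\ell_3\ge1$ from one vertex of the tree to $t_1,t_2,t_3$, disjoint apart from that vertex. If the $t_i$ are nonadjacent, we obtain three induced cycles of lengths $\ell_i+\ell_j+2$. Otherwise we obtain induced cycles of lengths $\ell_1+\ell_2+2$, $\ell_1+\ell_3+1$ and $\ell_2+\ell_3+1$. In both cases the three lengths have even sum, so one of the cycles is an even hole. ∎

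## 3. The neighbours of a shortest even hole

In this section $G$ is reduced and $C$ is a shortest even hole of $G$, so $|C|\ge8$. Since there is no 4-hole, the common neighbours of two nonadjacent vertices form a clique.

A vertex outside $C$ is **minor** if its neighbours on $C$ form a possibly empty subpath with at most three vertices. Otherwise it is **big**. A **line vertex** is a vertex outside $C$ whose neighbours on $C$ induce exactly two disjoint edges.

**Lemma 5.** *If $x$ is big, then all $x$-sectors of $C$ are odd, and $x$ has an even number, at least four, of neighbours on $C$. Every big vertex is a major vertex or a line vertex.*

*Proof.* As there is no theta, $x$ has at least three neighbours on $C$. They do not lie in a three-vertex subpath, so every sector has length at most $|C|-3$. An even sector would form with $x$ an even hole shorter than $C$. Hence all sectors are odd, and their number is even.

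If $x$ is not major, its neighbours induce two disjoint edges or a four-vertex path. The latter gives a short beetle. ∎

**Lemma 6.** *Every hole $D\ne C$ consisting of vertices of $C$ and at most three big vertices is odd.*

*Proof.* Let $X=V(D)\setminus V(C)$ and $W=V(C)\setminus V(D)$. It suffices to show $|W|>|X|$, since then $D$ is shorter than $C$. Suppose $|W|\le|X|$.

Since $D-X=C-W$, the graphs $G[X]$ and $G[W]$ have the same number of components. By Lemma 5, a vertex of $X$ with $d$ neighbours in $X$ has at least $2+d$ neighbours in $W$. In particular $|X|\ge2$.

Suppose $|X|=2$. Then the two vertices of $X$ are nonadjacent, $W$ consists of two nonadjacent vertices, and $X\cup W$ is a 4-hole.

Suppose $|X|=3$ and $G[X]$ has no edge. Then $W$ consists of three pairwise nonadjacent vertices, and each vertex of $X$ is adjacent to at least two of them. So $X\cup W$ contains a 4-hole or is a 6-hole.

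In the remaining case $G[X]$ consists of an edge $xy$ and an isolated vertex $z$. Then $G[W]$ consists of an edge $ww'$ and an isolated vertex $w''$, and $x$ is adjacent to all three. The neighbours of $z$ in $W$ are common neighbours of $x$ and $z$, so they are exactly $w,w'$. Thus $z$ has exactly four neighbours on $C$, and the other two are ends of components of $C-W$. Neither of these two is adjacent to $w$ or $w'$, since there is no short beetle. Hence they are the two neighbours of $w''$ on $C$, and with $w''$ and $z$ they form a 4-hole. ∎

For a line vertex $z$ we use the following notation. Its neighbours on $C$ form the edges $a_1a_2$ and $b_1b_2$. Its other two sectors are $P_1$ and $P_2$, where $P_i$ joins $a_i$ to $b_i$. Each $P_i$ has odd length at least three, so $Z_i=P_i\cup\{z\}$ is an odd hole. There are no edges between $P_1^*$ and $Z_2$. Fix such a $z$ for Lemmas 7–9.

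**Lemma 7.** *Every big vertex $x\ne z$ has an odd number of neighbours on each of $Z_1,Z_2$. If it has more than one on $Z_i$, then all $x$-sectors of $Z_i$ are odd.*

*Proof.* Suppose $x$ has two nonadjacent neighbours on $Z_i$. Then each $x$-sector of $Z_i$ is an edge or forms a hole with $x$, so it is odd by Lemma 6. As $Z_i$ is odd, the number of neighbours is odd. Thus, if $x$ has an even number of neighbours on $Z_i$, it has either none or exactly two adjacent ones.

By Lemma 5, the numbers of neighbours on $Z_1$ and $Z_2$ have the same parity. Suppose both are even. Since $x$ has at least four neighbours on $C$, it is nonadjacent to $z$ and has exactly two adjacent neighbours on each $P_i$.

Let $A_i$ and $A_i'$ be the subpaths of $P_i$ from $a_i$ and from $b_i$, respectively, to the nearest neighbour of $x$. Then $|A_2|+|A_2'|=|P_2|-1$ is even. Also $|A_1|+|A_2|+1$ is the length of an $x$-sector of $C$, so it is odd. Hence $A_1\cup A_2'\cup\{x,z\}$ is a hole of even length $|A_1|+|A_2'|+4$, contrary to Lemma 6. ∎

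**Lemma 8.** *Let $x,y$ be distinct big neighbours of a vertex $u\in P_1^*$.*

*(a) If $x,y$ are adjacent, they have a common neighbour on $Z_2$.*

*(b) If $x,y$ are nonadjacent, each has exactly one neighbour on $Z_2$, and these two neighbours are adjacent.*

*Proof.* If $x,y$ have a common neighbour on $Z_2$, then they are adjacent, since otherwise we get a 4-hole through $u$. So assume they have none.

By Lemma 7, the neighbours of $x$ and $y$ cut $Z_2$ into an even number of paths. Call such a path *mixed* if one end is adjacent to $x$ and the other to $y$. The number of mixed paths is even. The other paths are therefore also even in number, and each is odd by Lemma 7. Since $Z_2$ is odd, there are mixed paths of both parities.

Close each mixed path into a cycle through $x$ and $y$, using the edge $xy$ if it exists and the path $xuy$ otherwise. If all mixed paths were induced, these cycles would be holes of both parities, contrary to Lemma 6. So some mixed path is not induced, which means that it contains all vertices of $Z_2$. Then $x$ and $y$ have one neighbour each on $Z_2$, and these neighbours are adjacent. As there is no 4-hole, $x$ and $y$ are nonadjacent. This proves both statements. ∎

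**Lemma 9.** *The major neighbours of any vertex $u\in P_1^*$ form a clique.*

*Proof.* Suppose $x,y$ are nonadjacent major neighbours of $u$. By Lemma 8 they have unique neighbours $r,r'$ on $Z_2$, respectively, and $rr'$ is an edge. By symmetry assume $r\ne z$. So $r\in P_2$, and $x$ is nonadjacent to $z$.

Take $u_0,u_1,u_2$ from (T6b). The vertex $u_0$ is not a common neighbour of $x$ and $y$. Otherwise it would be adjacent to their common neighbour in $\{u_1,u_2\}$, and one of $x,y$ would have at most three neighbours on $C$.

Hence we can orient $C$ so that it is the union of three paths
$$I_x=c\cdots u_1u_2,\qquad I_y=u_1u_2\cdots d,\qquad R=d\cdots c,$$
where $I_x\cap I_y=\{u_1,u_2\}$. Here $I_x$ contains all neighbours of $x$ on $C$ and has both ends adjacent to $x$, and likewise for $I_y$ and $y$. By Lemma 5, $I_x$ and $I_y$ are odd, so $|R|=|C|-|I_x|-|I_y|+1$ is odd. Also $u\in\{u_1,u_2\}$, so $u_1,u_2\in P_1$.

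*We claim that $c=r$.* If $r'\in P_2$, then $rr'$ is an edge of $C$ between $I_x\setminus I_y$ and $I_y\setminus I_x$, so $c=r$.

Now let $r'=z$, and suppose $c\ne r$. Then $I_y$ and $R$ have their ends in $P_1$ and avoid $r$, so both lie in $P_1$. Their common end $d$ is therefore in $P_1^*$. If $c\in P_1^*$, then $R\cup\{x,r,z,y\}$ is a hole of length $|R|+5$. Otherwise $R\cup\{z,y\}$ is a hole of length $|R|+3$. Both lengths are even, contrary to Lemma 6. This proves the claim.

Name the ends of $P_1$ so that it runs from $a_1$ to $b_1$ in our orientation. By the claim, $I_x\cap P_1$ is the subpath from $a_1$ to $u_2$. List $Z_1$ in the order $a_1,\dots,b_1,z$. In this list, let $p$ be the first neighbour of $x$ and $q$ the last neighbour of $y$.

All neighbours of $x$ on $Z_1$ lie on the segment $J_x$ from $p$ to $u_2$, and all neighbours of $y$ on $Z_1$ lie on the segment $J_y$ from $u_1$ to $q$. By Lemma 7, both segments have even length.

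The vertex $x$ has at least three neighbours on $J_x$ and exactly one other neighbour on $C$. As there is no short beetle, $|J_x|\ge4$. In the same way, either $q=z$ or $|J_y|\ge4$. So the path $T$ of $Z_1$ from $q$ through $z$ and $a_1$ to $p$ contains neither $u$ nor a neighbour of $u$. Its length
$$|T|=|Z_1|-|J_x|-|J_y|+1$$
is even. Thus $T\cup\{x,u,y\}$ is an even hole, contrary to Lemma 6. ∎

For distinct vertices $u,w$, put
$$Q(u,w)=N(u)\cap N(w),\qquad F(u,w)=\{v\in N(u): Q(u,w)\subseteq N[v]\}.$$
Let $\mathcal F$ consist of

* all maximal cliques of $G$;
* the sets $Q(u,w)$ for adjacent $u,w$;
* the sets $F(u,w)$ for nonadjacent $u,w$.

By (T5), $\mathcal F$ has $O(n^2)$ members and can be computed in $O(n^5)$ time.

**Theorem 10.** *For every shortest even hole $C$ of a reduced graph, at least one of the following holds.*

*(i) Some vertex of $C$ is adjacent to all big vertices.*

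*(ii) Some member of $\mathcal F$ contains all major vertices and is disjoint from $C$.*

*Proof.* Let $M$ be the set of major vertices. If no vertex of $C$ is adjacent to all of $M$, then $M$ is a clique by (T6a), and any maximal clique containing $M$ satisfies (ii).

So let $u\in C$ be adjacent to all of $M$, and assume (i) fails. Then some line vertex $z$ is nonadjacent to $u$, and we may assume $u\in P_1^*$. By Lemma 9, $M$ is a clique.

Let $u^-,u^+$ be the neighbours of $u$ on $C$. If one of them is adjacent to all of $M$, then $Q(u,u^-)$ or $Q(u,u^+)$ satisfies (ii). Otherwise choose $y^-,y^+\in M$, possibly equal, with $y^-$ nonadjacent to $u^-$ and $y^+$ nonadjacent to $u^+$. Choose $w\in Z_2$ as follows.

* If some vertex of $M$ has exactly one neighbour on $Z_2$, let $w$ be that neighbour. By Lemma 8(a), $w$ is adjacent to all of $M$.
* Otherwise let $w$ be any vertex of $Z_2$ adjacent to both $y^-$ and $y^+$. It exists by Lemmas 7 and 8(a).

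The vertices $u,w$ are nonadjacent, so $Q=Q(u,w)$ is a clique, and hence $Q\subseteq F=F(u,w)$. Since $y^-,y^+\in Q$, neither $u^-$ nor $u^+$ lies in $F$. Thus $F$ is disjoint from $C$. It remains to show $M\subseteq F$.

Suppose $y\in M\setminus F$. Then $y$ is nonadjacent to $w$. So $w$ was chosen by the second rule, and $y$ has at least three neighbours on $Z_2$. Since $y\notin F$, some $t\in Q$ is nonadjacent to $y$. This $t$ is not on $C$, and by Lemma 8(b) it is not big. So $t$ is minor.

Suppose $t$ has a neighbour on $P_2$. Up to symmetry, its neighbours on $C$ then form the path $u\,a_1a_2$. Hence $w\in\{z,a_2\}$ and $a_1\in Q$, although $Q$ is disjoint from $C$. So $t$ has no neighbour on $P_2$, and $w=z$.

Thus $y$ is nonadjacent to $z$ and has an odd number, at least three, of neighbours on $P_2$. Let $A,A'$ be the subpaths of $P_2$ from its two ends to the nearest neighbours of $y$. By Lemma 5, $|A|+|A'|$ is odd and at most $|P_2|-2$. The sets $A\cup\{y,u,t,z\}$ and $A'\cup\{y,u,t,z\}$ induce holes of lengths $|A|+5$ and $|A'|+5$. One of them is even, and its length is at most $|P_2|+3<|C|$. This is a contradiction. ∎

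*Remark.* We do not use Lemma 3.4 of [1], which says that all line vertices are adjacent to both ends of one edge of $C$. As printed, it fails for adjacent line vertices. Take a hole $c_1\cdots c_{12}$ and an edge $xy$, join $x$ to $c_1,c_2,c_7,c_8$, and join $y$ to $c_4,c_5,c_{10},c_{11}$. All other holes have length 5 or 7, and $x,y$ have no common neighbour.

## 4. Two decomposition procedures

Let $G$ be reduced and let $H$ be an induced subgraph of $G$. For $x\in V(H)$ and a component $B$ of $H-N[x]$, let $S(B)$ be the set of neighbours of $x$ in $H$ that have a neighbour in $B$. The graphs $H[B\cup S(B)\cup\{x\}]$ are the **blocks of $H$ at $x$**.

Call $x$ **splitting** unless $H-N[x]$ has exactly one component $B$ and $S(B)$ contains every neighbour of $x$ in $H$. The blocks at a splitting vertex have fewer vertices than $H$. Call $H$ **prime** if it has no splitting vertex.

A prime graph with an edge is connected. It has no star cutset, because $H-S$ is connected whenever $x\in S\subseteq N[x]$. So Lemma 3 tests prime graphs for even holes in quadratic time.

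**Lemma 11.** *No non-edge lies in two blocks at the same vertex $x$.*

*Proof.* Its two vertices would lie in $S(B)\cap S(B')$ for distinct components $B,B'$. Shortest paths between them through $B$, through $B'$ and through $x$ would form a theta. ∎

**Lemma 12.** *Let $C\subseteq H$ be a shortest even hole of $G$, and let $x\in V(H)$ not be big for $C$. Then some block at $x$ contains a shortest even hole $C'$ of $G$ with the same major vertices and the same line vertices as $C$. Either $C'=C$, or $x$ has three consecutive neighbours on $C$ and $C'$ is obtained by replacing the middle one by $x$.*

*Proof.* Suppose $x$ lies on $C$ or has at most two neighbours on $C$. Then $C-N[x]$ is connected, and every neighbour of $x$ on $C$ has a neighbour in it. So $C$ lies in a block.

Otherwise $x$ has exactly three consecutive neighbours on $C$. Replace the middle one, $c$, by $x$. The resulting hole $C'$ has the same length and contains $x$, so it lies in a block. The vertex $c$ is minor for $C'$.

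Let $v$ lie outside $C\cup C'$. If $v$ is adjacent to both or neither of $c,x$, it has the same type for both holes. Otherwise its numbers of neighbours on the two holes differ by one. By Lemma 5, $v$ could then be big for one hole only if it had four neighbours on that hole and three consecutive neighbours on the other. These three lie on both holes, which gives a short beetle. So $v$ is minor for both. ∎

Each of the next two procedures either reports that $G$ has an even hole or reports nothing. A report is always correct.

### 4.1 When all big vertices have been deleted

**Proposition 13.** *Given an induced path $puq$ of a reduced graph $G$, there is an $O(\Delta n^2\log^2 n)$-time procedure that reports whenever some shortest even hole contains $puq$ and has all its big vertices adjacent to $u$.*

*Proof.* Start with $H=G-(N(u)\setminus\{p,q\})$. While $H$ has a splitting vertex $x$, replace $H$ by the block at $x$ that contains $p$ and $q$. This block is unique by Lemma 11; if there is none, stop. If $H$ becomes prime, test it by Lemma 3 and report if it has an even hole.

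Under the hypothesis, $H$ initially contains a shortest even hole through $puq$ with no big vertex in $H$. Lemma 12 preserves this property. Indeed, none of $p,u,q$ is ever replaced, because the replacing vertex would be a neighbour of $u$ in $H$ other than $p$ and $q$. So the procedure reports.

For the running time, maintain the following for every $x\in V(H)$:

* the number of components of $H-N[x]$, using (T4);
* for each neighbour $y$ of $x$ in $H$, the number of neighbours of $y$ in $H-N[x]$.

For a fixed $x$, each edge is inserted at most once, deleted at most once, and causes $O(1)$ counter updates. The total cost over all $x$ is $O(\Delta n^2\log^2 n)$.

A vertex is splitting exactly when its number of components is not one or one of its counters is zero. So finding a splitting vertex and computing the required block take $O(\Delta n)$ time. There are at most $n$ iterations. ∎

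### 4.2 When only the major vertices have been deleted

Decomposing at a line vertex may destroy the hole, so we test for this at every step. The next lemma keeps the test cheap.

**Lemma 14.** *Let $x\in V(H)$, and let $E$ be a connected vertex set of $H-N[x]$. Let $S$ be the set of neighbours of $x$ in $H$ that have a neighbour in $E$. If $S$ contains $k$ non-edges, they can be listed in $O(\Delta|E|+k)$ time.*

*Proof.* Order $E$ as $w_1,w_2,\dots$ so that every initial segment is connected. Let $S_i$ consist of the vertices of $S$ whose first neighbour in this order is $w_i$. Each $S_i$ is a clique, since its members are common neighbours of $x$ and $w_i$.

We claim that a vertex $a\in S_j$ with $j<i$ is adjacent to all or none of $S_i$. Suppose $a$ is adjacent to $b\in S_i$ but not to $b'\in S_i$. Then $a$ is not adjacent to $w_i$, since otherwise $a\,x\,b'w_i$ is a 4-hole. Take an induced path from $a$ to $w_i$ with interior in $\{w_1,\dots,w_{i-1}\}$. Together with $b'$ and $x$ it forms a hole. The neighbours of $b$ on this hole are exactly $a,x,b',w_i$, which gives a short beetle. This proves the claim.

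It therefore suffices to compare one representative of each nonempty $S_i$ with the at most $\Delta$ vertices of the earlier classes. For each non-neighbour $a$ found, output all pairs $\{a,b\}$ with $b\in S_i$. ∎

**Proposition 15.** *Given a vertex set $F$ of a reduced graph $G$, there is an $O(\Delta n^3)$-time procedure that reports whenever some shortest even hole of $G$ avoids $F$ and has all its major vertices in $F$.*

*Proof.* We build a recursion tree with root $G-F$. A node $H$ is processed as follows.

1. If $H$ is empty or has a vertex adjacent to all its other vertices, do nothing more at this node.
2. If $H$ is prime, test it by Lemma 3 and report if it has an even hole.
3. Otherwise choose a splitting vertex $x$, run the *line test* below, and recurse on all blocks at $x$.

**The line test.** Let $a,a'$ be adjacent neighbours of $x$ in $H$. Let $Y(a,a')$ be the list of the neighbours $b$ of $x$ in $H$ such that

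* $b\notin N[a]\cup N[a']$, and
* some component $E$ of $H-(N[x]\cup N[a'])$ contains a neighbour of $a$ and a neighbour of $b$.

Label this entry with the component $B$ of $H-N[x]$ that contains $E$. The label is unique by Lemma 11.

For each edge $a_1a_2$ between neighbours of $x$ in $H$, examine all pairs $b_1\in Y(a_1,a_2)$ and $b_2\in Y(a_2,a_1)$ whose labels $B_1,B_2$ are different. Report if
$$b_1b_2\text{ is an edge},\qquad b_1\notin S(B_2),\qquad b_2\notin S(B_1).$$

**Reports are correct.** Suppose the line test reports. For $i=1,2$ there is an induced path $P_i$ from $a_i$ to $b_i$, of length at least two, with interior in $B_i\setminus N(a_{3-i})$. The conditions above ensure that the paths are disjoint and that $a_1a_2$ and $b_1b_2$ are the only edges between them. So $P_1\cup\{x\}$, $P_2\cup\{x\}$ and $P_1\cup P_2$ are holes. Their lengths sum to $2(|P_1|+|P_2|+3)$, so one of them is even.

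**The procedure reports under the hypothesis.** Take a deepest node $H$ containing a shortest even hole $C$ of $G$ that has no major vertex in $H$. The root is such a node, so $H$ exists. Step 1 does not apply to $H$, because a vertex adjacent to all others would be major for $C$. If $H$ is prime, we report.

Otherwise consider the chosen vertex $x$. By Lemma 12 and the choice of $H$, it is big for $C$, so it is a line vertex. Use the notation of Section 3 for its sectors. The interiors $P_1^*,P_2^*$ lie in different components $B_1,B_2$ of $H-N[x]$, since otherwise $C$ would lie in a block.

By Lemma 11, $S(B_1)\cap S(B_2)$ is a clique. It is therefore disjoint from one of the edges $a_1a_2,b_1b_2$, and by symmetry we may assume it is disjoint from $b_1b_2$. Then $b_1\notin S(B_2)$ and $b_2\notin S(B_1)$. The paths $P_1,P_2$ show that $b_1\in Y(a_1,a_2)$ and $b_2\in Y(a_2,a_1)$, with labels $B_1,B_2$. So the line test reports.

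**Running time.** For a node $H$, let $h$ be its number of vertices and $\nu$ its number of non-edges. Every block has a non-edge, so apart from a trivial root we may assume $\nu\ge1$. We first show that a node costs $O(\Delta\nu)$ time, plus $O(1)$ for each examined quadruple $(a_1,a_2,b_1,b_2)$.

We have $h\le\Delta+1+\nu$, and at most $2\nu$ vertices of $H$ have a non-neighbour in $H$. So step 1 inspects at most $2\nu+1$ vertices and takes $O(\Delta\nu)$ time. If the node survives step 1, then $h\le2\nu$, and hence
$$h^2\le h(\Delta+1)+2\nu=O(\Delta\nu).$$
This covers the use of Lemma 3.

Let $\bar d(v)$ be the number of vertices of $H-N[v]$, so that $\sum_v\bar d(v)=2\nu$. The blocks at $v$ can be computed in $O(h+\Delta\bar d(v))$ time. Doing this for all $v$ takes $O(\Delta\nu)$ time, and finds a splitting vertex if there is one. Membership in the sets $S(B)$ for the chosen $x$ is stored in a table of size $O(h^2)$.

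To build the lists, fix a neighbour $a'$ of $x$ and apply Lemma 14 to each component $E$ of $H-(N[x]\cup N[a'])$. No non-edge is listed for two components, since that would give a theta. So all lists $Y(\cdot,a')$ are obtained in $O(h+\Delta\bar d(a')+\nu)$ time. Summing over the at most $\Delta$ choices of $a'$ gives $O(\Delta\nu)$.

We process the components $E$ in order of their labels, so each list is grouped by label. Pairs of groups with equal labels can then be skipped at a total cost proportional to the lengths of the lists. This proves the bound for one node.

By Lemma 11, the nodes at any one depth have at most $n^2$ non-edges in total. The depth is at most $n$. So the terms $O(\Delta\nu)$ sum to $O(\Delta n^3)$.

Finally, consider a quadruple examined at $H$. Its non-edges $a_1b_1$ and $a_2b_2$ lie in different blocks, so by Lemma 11 no child of $H$ contains all four vertices. By the same lemma, the nodes containing the non-edge $a_1b_1$ form a path from the root. Hence each quadruple is examined at most once in the whole tree. Since $a_1a_2$ is an edge, there are at most $\Delta n^3$ quadruples. ∎

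## 5. Proofs of the main theorems

**Proof of Theorem 1.** Apply Lemma 4. If it shows that there is an even hole, we are done, so assume $G$ is reduced. Compute $\mathcal F$. Run Proposition 13 on each of the $O(\Delta^2n)$ induced three-vertex paths, and run Proposition 15 on each of the $O(n^2)$ members of $\mathcal F$. Answer yes if and only if some run reports.

Every report is correct. If $G$ has an even hole, then Theorem 10, applied to a shortest one, shows that some run reports. The total time is
$$O(\Delta^5n+\Delta^4n^2\log^2 n)+O(n^5)+O(\Delta^3n^3\log^2 n)+O(\Delta n^5),$$
which is $O(\Delta n^5+\Delta^3n^3\log^2 n)$. ∎

**Proof of Theorem 2.** By Theorem 1, an induced subgraph of maximum degree at most $d$ can be tested in $O(dn^5\log^2 n)$ time. Test $G$ first. If it has an even hole, repeat the following round, which keeps an even hole in the current graph $G'$.

Order the vertices $v_1,v_2,\dots$ so that $v_j$ has maximum degree in $G_j=G'-\{v_1,\dots,v_{j-1}\}$. By binary search, find the last $j$ for which $G_j$ has an even hole. Every even hole of $G_j$ contains $v_j$. Let $w_1,\dots,w_d$ be the neighbours of $v_j$ in $G_j$. If $d\le2$, some component of $G_j$ is an even hole, and we output it.

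Otherwise perform two more binary searches.

1. Find the least $k$ such that deleting $w_{k+1},\dots,w_d$ from $G_j$ leaves an even hole, and delete these vertices.
2. Find the least $l<k$ such that also deleting $w_{l+1},\dots,w_{k-1}$ leaves an even hole, and delete these vertices.

Since $v_j$ has two neighbours on every even hole, $k\ge2$ and $l\ge1$. Every remaining even hole contains $v_j$, $w_k$ and $w_l$, so it avoids $w_1,\dots,w_{l-1}$. Delete those vertices as well, and let the result be the new $G'$.

Let $d_i\ge3$ be the value of $d$ in the $i$-th nonfinal round. That round deletes at least $d_i-2\ge d_i/3$ vertices, so $\sum_i d_i\le3n$. The first round makes $O(\log n)$ tests on graphs of maximum degree less than $n$. Round $i+1$ makes $O(\log n)$ tests on graphs of maximum degree at most $d_i$. The total time is
$$O\Big(\big(n+\sum_i d_i\big)\,n^5\log^3 n\Big)=O(n^6\log^3 n).\qquad∎$$
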